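# Critical phenomena at surfaces of unbounded roughness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetization at rough surfaces is studied for the nearest-neighbour Ising ferromagnet on the simple cubic lattice. We prove that there is a number $\zeta_0>0$ with the following property. If the surface deviates from a lattice plane by at most $A(1+r)^\zeta$ at lateral distance $r$, with $\zeta<\zeta_0$, then the magnetization at every surface site has the same exponent $\beta_1$ as at the perfect surface. Steps, overhangs and missing bonds may be arranged arbitrarily within this bound. Logarithmically rough surfaces are included. No scaling or universality hypothesis is used.

## 1. Introduction

At the ordinary transition of the three-dimensional Ising model, the surface magnetization $m_1$ vanishes with an exponent $\beta_1$. Pleimling and Selke [1] obtained $\beta_1=0.80\pm0.01$ by simulation, and found the same value for random surface couplings and at a monoatomic step. Later simulations of the perfect surface give $\beta_1\approx0.803$ [2].

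Diehl [3] explained this robustness by using Griffiths' inequalities to enclose the imperfect crystal between two perfect ones. This requires a uniformly bounded height. However, a surface above its roughening temperature has logarithmically growing height fluctuations, and grown surfaces are often self-affine. For such surfaces no enclosure by planes exists, and the answer is not evident. Smooth corrugations are expected to be irrelevant [4], but Hanke and Kardar [5] found perturbatively that a large roughness exponent can modify the critical behaviour. Recent rigorous work on the semi-infinite model [6] concerns flat surfaces. We know of no rigorous result on $\beta_1$ for unbounded roughness in three dimensions.

We address two questions. The first is how strongly a step at distance $R$ affects the magnetization at a given surface site. We show that the relative change is at most a negative power of $R$ as the transition is approached. The second is whether infinitely many steps can change the exponent. Let $t$ be the distance from the critical point, and let the height deviations be bounded by $A(1+r)^\zeta$ with $\zeta<\zeta_0$. We prove that the magnetization $m_J(x)$ at any site attached to the crystal obeys

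$$C^{-1}\,m_1(t-t^2)\le m_J(x;t)\le C\,m_1(t+t^2)\tag{1}$$

for all small $t$, with $C$ independent of $t$.

The idea is that shifting the surface is equivalent to shifting the point of observation. At depth $k$, a shift by one layer typically changes the magnetization by a fraction $(\log k)/k$ at most. Carrying this estimate back to the surface may cost a factor $k$, and the main task is to reduce that cost by a power.

Section 2 treats the perfect surface. Sections 3 and 4 treat imperfections at intermediate and at very large distances, and Section 5 combines them. A summary follows.

## 2. Ising model with a perfect surface

The spins $\sigma_x=\pm1$ sit at sites $x=(x_\parallel,x_3)\in\mathbb Z^3$. The weight is $\exp(K\sum J_{xy}\sigma_x\sigma_y)$, where $K=J_b/k_BT=K_c+t$ and $t>0$ is small. The spins outside a large box are fixed to $+1$, and the box is then sent to infinity. In finite volume we merge the fixed spins into one site $g$, so that $m(x)=G(x,g)$, where $G(x,y)=\langle\sigma_x\sigma_y\rangle$. Inequalities are derived in finite volume and pass to the limit.

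A set $D$ of sites stands for the couplings $J=1$ inside $D$ and $J=0$ elsewhere, with correlations $m_D$ and $G_D$. For finite $D$ this is the free boundary condition. For the full lattice we write $m_b$ and $G$. Put $H_j=\{x_3\ge j\}$ and $H=H_0$. The profile $m(z)=m_H(ze_3)$ is nondecreasing and vanishes for $z<0$, and $m_1=m(0)$.

We write $|x|$ for the maximum norm, $\Lambda_r=\{|x|\le r\}$, and $\pi(r)$ for the magnetization at the centre of $\Lambda_r$ with plus boundary. Lengths are rounded to integers. The constants $c,C$ do not depend on $t$.

We use Griffiths' inequalities without comment, together with the following known facts.

*Duplicated spins* [7,8]. For any ferromagnet, and for a second system with $|J'|\le J$,

$$\langle\sigma_x\sigma_y;\sigma_a\sigma_b\rangle\ge|G(x,a)G(y,b)-G(x,b)G(y,a)|,\tag{2}$$

$$G(a,b)-G'(a,b)\ge|G(x,a)G'(x,b)-G(x,b)G'(x,a)|.\tag{3}$$

*Reflections* [9]. Let $y\mapsto\bar y$ be a reflection in a coordinate or diagonal plane of the lattice. Suppose each coupling on one side is at least as large as its mirror image. Then $G(x,y)\ge G(x,\bar y)$ for $x,y$ on that side or on the plane, and also for $x=g$. Indeed, once all products $\sigma_v\sigma_{\bar v}$ are fixed, the spins on that side form a ferromagnet. One consequence is

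$$G_H(0,x)\le G_H(0,y)\quad\text{if }\ 0\le x_3\le y_3\le\tfrac12|x_\parallel|,\quad |y_1|+|y_2|\le\tfrac12|x_\parallel|.\tag{4}$$

To see this, take $x_1=|x_\parallel|$ and move $x$ to $(x_1,0,x_3)$. A diagonal reflection takes this point to $(x_1-y_3+x_3,0,y_3)$, and lateral reflections lead on to $y$. No move decreases the correlation.

*Infrared bound* [9,10].

$$G(x,y)\le m_b^2+C/(1+|x-y|).\tag{5}$$

*Lower bound.* By [11], some site $a$ on the bottom face of $\Lambda_j$ has $G_{\Lambda_j}(0,a)\ge cj^{-2}$. Translate $a$ to the origin and use lateral reflections. For $B=[-r,r]^2\times[0,h]$ with $r,h\ge2j$, this gives

$$G_B(0,je_3)\ge cj^{-2},\qquad\text{and hence}\qquad m(j)\le Cj^2m_1.\tag{6}$$

*Temperature dependence.* There is an $a_0>0$ such that

$$ct^{1/2}\le m_b\le Ct^{a_0},\qquad m_1\ge ct^2.\tag{7}$$

The first bound is from [12]. Pei [13, Theorem 1.2] proved that $\pi(r)\le Cr^{-c}$ at $K_c$; see also [14]. Thus $m_b\le Cr^{-c}+Ctr^3$ for every $r$, which gives the second bound. For the third, the difference between the wall free energies of the two phases is concave in the wall field. It has slope $2m_1$ at zero field and equals the interface tension $\tau$ at field $K$ [15]. So $\tau\le2Km_1$, while $d\tau/dK\ge2m_b^2$ [16].

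*Random currents* [17]. Let $\mathbf P^{xy}$ be the law of the sum of two independent currents, one with sources $x,y$ and one without sources. For $x=y$ we write $\mathbf P^\emptyset$. Let $\mathcal C(x)$ be the cluster of $x$. On any finite ferromagnet,

$$G(x,y)\,\mathbf P^{xy}[v\in\mathcal C(x)]=G(x,v)G(v,y),\tag{8}$$

$$G(x,y)\,\mathbf P^{xy}[v,w\in\mathcal C(x)]\le G(v,w)\,[G(x,v)G(w,y)+G(x,w)G(v,y)].\tag{9}$$

Equation (8) is the switching lemma, and (9) is [18, Proposition A.3]. For a general graph, let $S$ be the complement of $\mathcal C(w)$. The left side of (9) equals $G(x,v)G(v,y)-\mathbf E^\emptyset[G_S(x,v)G_S(v,y)]$. Now use $G_S\le G$ and $\mathbf E^\emptyset G_S(x,v)=G(x,v)-G(x,w)G(w,v)$.

We need four estimates. The first ties the profile to the correlations. Put

$$\Theta_r(z)=\sum_{|y_\parallel|\le r,\ y_3=z}G_H(0,y),\qquad P_r=\sum_{|y_\parallel|\le2r,\ y_3=0}G(0,y).$$

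**Lemma 1.** $\Theta_r(z)\,m(z)\le2P_r\,m_1$.

*Proof.* Under $\mathbf P^{0g}$ in $H$, let $N$ count the sites of $\mathcal C(0)$ in the square defining $\Theta_r(z)$. By (8), $\mathbf EN=\Theta_r(z)m(z)/m_1$. By (9), $(\mathbf EN)^2\le\mathbf EN^2\le2P_r\,\mathbf EN$. ∎

The second shows that a free surface reduces correlations by a power, compared with (5).

**Lemma 2.** For $2\le r\le1/m_b$,

$$\sum_{x\in H\cap\Lambda_r}G_H(0,x)^2\le C\log r.\tag{10}$$

Moreover, $G_H(0,x)\le Cr^{-3/2}(\log r)^{1/2}$ if $|x_\parallel|=r$ and $0\le x_3\le r/4$.

*Proof.* Attach the layer $x_3=-1$ to $H$ by full vertical bonds. Give the bonds within this layer a strength $s\in[0,K]$, and call the correlation $G^s$. On $H$, it interpolates between $G_H$ and $G_{H_{-1}}$.

Fix $0\le z\le r$ and put $f_n(i)=G^s(ze_3,(i,n,-1))$. This is even in $i$ and nonincreasing for $i\ge0$. Apply (2) with $x=ze_3$, $y=x+(i+i'+1)e_1$ and the bond from $(i,n,-1)$ to $(i+1,n,-1)$. For $i,i'\ge0$, the right side is at least $[f_n(i)-f_n(i+1)]f_n(i')$.

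Sum over $0\le i<r^2$, $0\le i'\le r$ and $|n|\le r$, and integrate over $s$. With $\Gamma_z(w)=G_H(ze_3,ze_3+we_1)$, we obtain

$$\int_0^Kds\sum_{n,i'}[f_n(0)-f_n(r^2)]\,f_n(i')\le\sum_{w=1}^{2r^2}[\Gamma_{z+1}(w)-\Gamma_z(w)].$$

By (5), the terms containing $f_n(r^2)$ add up to at most $C/r$. Also

$$f_n(0)f_n(i')\ge f_n(i')^2\ge\tanh^2\!K\;G_H(0,(i',n,z))^2.$$

Now sum over $z$. The right side telescopes, and it is at most $C\log r$ by (5). This proves (10). The pointwise bound follows from (4), which supplies $cr^3$ sites $y\in\Lambda_r$ with $G_H(0,y)\ge G_H(0,x)$. ∎

The third estimate says that a current cluster is thick around its backbone. The backbone $\gamma$ of a current with sources $a,y$ is found by starting at $a$, examining the unexamined bonds at the present site in a fixed order, and following the first odd one, until $y$ is reached.

**Lemma 3.** On a finite ferromagnet, let $U$ be any subset of the sites of $\gamma$, chosen as a function of $\gamma$ and $x$. Then

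$$\frac{G(a,x)G(x,y)}{G(a,y)}\ge\frac14\,\mathbf E^{ay}\left[\frac{\big(\sum_{v\in U}G(x,v)\big)^2}{\sum_{v,w\in U}G(v,w)}\right],$$

where the fraction is zero for empty $U$.

*Proof.* Given $\gamma$, the first current is sourceless on the graph with the examined bonds removed. Call this graph 1 and the original graph 2. For sourceless currents on graphs $i$ and $i'$, let $p_{ii'}(V)$ be the probability that $\mathcal C(x)$ has site set $V$.

If $V$ avoids $\gamma$, both graphs have the same bonds inside $V$. Therefore

$$p_{ii'}(V)=W(V)\,\frac{Z_{i\setminus V}}{Z_i}\,\frac{Z_{i'\setminus V}}{Z_{i'}},$$

where the $Z$ are sums over sourceless currents and the interior weight $W(V)$ does not depend on $i,i'$. Thus $p_{12}=\sqrt{p_{11}p_{22}}$. The Cauchy–Schwarz inequality gives

$$\mathbf P^{ay}[x\notin\mathcal C(a)\mid\gamma]\le\mathbf P^\emptyset[x\not\leftrightarrow\gamma]^{1/2}\le1-\tfrac12\mathbf P^\emptyset[x\leftrightarrow U].$$

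Under $\mathbf P^\emptyset$, the variable $\sum_{v\in U}\mathbf 1[v\in\mathcal C(x)]/G(x,v)$ has mean $\sum_vG(x,v)$. Its second moment is at most $2\sum_{v,w}G(v,w)$, by (9). The second moment inequality and (8) finish the proof. ∎

Feng [19] proved a percolation inequality in the same spirit. Capacity estimates for random currents have also been developed by Huang, as described in [14]. We claim no novelty for this type of bound.

The last estimate applies when (5) is nearly saturated.

**Lemma 4.** Let $8\le\ell\le1/m_b$ and $0<\theta\le1$. Suppose that $G(0,x)\ge\theta/(1+|x|)$ on $\Lambda_\ell$. Let $a$ lie on a face of a box $B$, farther than $\ell$ from the other faces. Then, for $y\in B$ with $|y-a|>\ell$,

$$G_B(a,y)\le\sum_{x\in B,\ |x-a|\le\ell}w(x-a)\,G_B(x,y),\qquad\sum_xw(x)\le C\theta^{-3}\ell^{-1/2}(\log\ell)^{5/2}.$$

The kernel $w\ge0$ depends only on the orientation of the face, and not on $a$ or $y$.

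*Proof.* We first note that, for $x,v$ in a cube $Q$,

$$G_Q(x,v)\ge G(x,v)-\sum_{\bar v}G(x,\bar v),\tag{11}$$

where $\bar v$ runs over the mirror images of $v$ in the six faces. Indeed, by switching, $G_Q(x,v)$ is at least the normalized weight of the currents on $\mathbb Z^3$ with sources $x,v$ in which $v$ is joined to no face. By the switching lemma for reflected currents [20], those in which $v$ is joined to a given face have weight at most $G(x,\bar v)$.

Choose coordinates with $a=0$ and $B\cap\Lambda_\ell=H\cap\Lambda_\ell$. For $\ell/4\le i\le\ell/2$, let $v_i$ be the first site of the backbone with $|v_i|=i$, and let $d_i$ be its depth. Put

$$Q_i=\{x:|x-v_i|\le c_1\theta d_i\}$$

with $c_1$ small. Then $Q_i$ lies in $Y=\{x\in H:\ell/8\le|x|\le\ell\}$. On $Q_i$, the depth $x_3$ is comparable to $d_i$. Also $|Q_i|\ge c\theta^3(1+d_i)^3$.

For $x\in Q_i$ we have $G_B(x,v_i)\ge1/(1+d_i)$. This is trivial if $Q_i=\{v_i\}$. Otherwise (11), applied to $v_i+\Lambda_{d_i}$, and (5) give the lower bound $[(2c_1)^{-1}-C]/d_i$.

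Apply Lemma 3 in $B$ with $U_x=\{v_i:x\in Q_i\}$. Since $|v_i-v_{i'}|\ge|i-i'|$, the denominator is at most $C|U_x|\log\ell$. The fraction is therefore at least $c|U_x|/[(1+x_3)^2\log\ell]$. Divide by $1+x_3$ and sum over $x\in Y$. Each index $i$ contributes at least $c\theta^3/\log\ell$, so

$$\frac{c\,\theta^3\ell}{\log\ell}\,G_B(0,y)\le\sum_{x\in Y}\frac{G_H(0,x)}{1+x_3}\,G_B(x,y).$$

Finally, $\sum_YG_H(0,x)/(1+x_3)\le C\ell^{1/2}(\log\ell)^{3/2}$. For $x_3\le\ell/32$ this follows from the pointwise bound in Lemma 2. For the other sites it follows from (10) and the Cauchy–Schwarz inequality. ∎

## 3. Surface with distant steps

Suppose that the surface stays within $j$ layers of a plane. The magnetization at height $z$ above the lowest allowed layer is then determined up to

$$\psi(z)=m(z)-m(z-2j).$$

We show that little of this uncertainty is transmitted to the surface from a distance. For a box $B=[-r,r]^2\times[0,h]$, let $\partial B$ consist of its top and its four sides.

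**Proposition 5.** Let $k$ be large, with $k\le1/m_b$, and let $1\le j\le k^{1/500}$. There is such a box, with $2j\le r,h\le k$, for which

$$\sum_{a\in\partial B}G_B(0,a)\,\psi(a_3)\le Cj\,k^{-1/500}\,m_1.\tag{12}$$

*Proof.* Put $\ell=k^{1/10}$ and $\theta=k^{-1/200}$. The radius $r$ is chosen below. For $b\le r/8$, (6) shows that the sum of $\log[m(h)/m(h-b)]$ over $r/8\le h\le r/4$ is at most $Cb\log r$. We can thus choose $h$ in this range with

$$\log\frac{m(h)}{m(h-b)}\le\frac{Cb\log r}{r}\tag{13}$$

for $b=2j$ and, if $r=k$, also for $b=\ell+2j$. In particular,

$$\psi(h)\le Cj\,m(h)\frac{\log r}{r},\qquad\sum_{z\le z'}\psi(z)\le2j\,m(z').$$

By (4) and Lemma 1, every $x\in B$ with $|x_\parallel|\ge r/2$ satisfies

$$G_H(0,x)\le q:=\frac{CP_r\,m_1}{r^2\,m(h)}.\tag{14}$$

*Case 1: some $x\in\Lambda_\ell$ has $G(0,x)<\theta/(1+|x|)$.* Put $\rho=3(1+|x|)$ and $r=\rho\theta^{-1/2}$, so that $k^{1/400}\le r\le k$. By reflections, $G(0,y)\le3\theta/\rho$ for $|y|\ge\rho$. Together with (5), this gives $P_r\le C\rho=Cr\theta^{1/2}$.

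The sides contribute at most $Crq\,j\,m(h)$ to (12), and the top at most $\Theta_r(h)\psi(h)$. The total is at most $Cj(P_r/r)(\log r)\,m_1$, which proves (12).

*Case 2: there is no such $x$.* Take $r=k$, so that $P_r\le Ck$. Lemma 4 applies with $y=0$, and its kernel has total mass at most $k^{-1/40}$. Call $a\in\partial B$ near a face if it lies within distance $\ell$ of it. Up to constant factors, the contributions to (12) are bounded as follows.

| Position of $a$ | Estimates used | Contribution divided by $m_1$ |
|---|---|---|
| Side, near no other face | Lemma 4, (14) | $jk^{-1/40}$ |
| Side, near another side | (14) | $j\ell/k$ |
| Side, near the top | (13), (14) | $\ell^2(\log k)/k$ |
| Side, near the bottom | Lemma 2, (6) | $j\ell^2k^{-1/2}(\log k)^{1/2}$ |
| Top, near no side | Lemmas 4 and 1, (13) | $jk^{-1/40}\log k$ |
| Top, near a side | (13), (14) | $j\ell(\log k)/k$ |

In the fifth row, Lemma 4 bounds $\sum_aG_B(0,a)$ by $k^{-1/40}\max_{h-\ell\le z\le h}\Theta_k(z)$, and (13) gives $m(h)\le2m(h-\ell)$. Every entry is at most $Cjk^{-1/500}$. ∎

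**Proposition 6.** Let $j,k$ be as in Proposition 5. Let $D\subset D'$ coincide in the column $|x_\parallel|\le k+1$, and suppose that their part in this column lies in $H_{-j}$. Suppose also that, for all $|a|\le k$,

$$m(a_3-j)-\epsilon\le m_D(a)\le m_{D'}(a)\le m(a_3+j)+\epsilon.$$

Then

$$m_{D'}(0)-m_D(0)\le Cj^3k^{-1/500}\,m_1+Ck^2\epsilon.\tag{15}$$

*Proof.* Put $u=m_{D'}-m_D$ and switch on the additional bonds continuously. Then $u(x)$ is a positive combination of terms $\langle\sigma_x;\sigma_v\sigma_w\rangle$, where $vw$ is an additional bond.

By switching, such a term is the weight of pairs of currents with sources $\{x,g\}\triangle\{v,w\}$ and $\emptyset$ in which $x\not\leftrightarrow g$. Condition on the complement $S$ of $\mathcal C(g)$. The term becomes a positive combination of $G_S(x,v)$ and $G_S(x,w)$, with coefficients that do not depend on $x$.

Let $B'=B-je_3$, with $B$ from Proposition 5. The Simon–Lieb inequality [21] states that

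$$G_S(0,v)\le\sum_{a\in\partial B'}G_{S\cap B'}(0,a)\,G_S(a,v).$$

Since $G_{S\cap B'}\le G_{B'}$, it follows that

$$u(0)\le\sum_{a\in\partial B'}G_{B'}(0,a)\,u(a).$$

By hypothesis, $u(a)\le\psi(a_3+j)+2\epsilon$. By (6), $G_{B'}(0,a)\le Cj^2G_B(0,a+je_3)$. Inserting (12) gives (15). ∎

## 4. Surface with remote defects

At fixed $t$, the gain in (15) stops improving once $k$ reaches $1/m_b$. We therefore show separately that the part of the surface beyond a power of $1/t$ is negligible. Exponential decay of correlations at a flat surface is known at each fixed temperature [6], but we need uniformity in $t$. We obtain it outside a small set of temperatures, using the integration over $K$ of [8,16].

We consider three quantities. The first, $E(r)$, is the difference of $\langle\sigma_0\sigma_{e_1}\rangle$ between plus and free boundary conditions on $\Lambda_r$. It is nonincreasing in $r$. The function $\log(Z^+/Z^{\rm free})$ for $\Lambda_r$ lies between $0$ and $Cr^2$, and its $K$-derivative is at least $cr^3E(2r)$. Hence $\int E(r)\,dt\le C/r$. Here and below the integrals run over $0<t<1$.

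For the second, apply a field $\pm\delta$ to layer $z$ of $H$, and let $m^\pm$ be the resulting magnetizations. Put $\Delta(z,\delta)=m^+(z)-m^-(z)$, which is nondecreasing in $\delta$. In a finite box with $N$ sites per layer, $\Phi=\log(Z^{+\delta}/Z^{-\delta})$ lies in $[0,2\delta N]$. Its $K$-derivative is a sum over bonds of the nonnegative left sides of (3).

Use (3) with $x=g$ along the vertical line from a site $y$ of layer $z$ to the fixed spins. On this line $m^+\ge m_1$, and $m^-/m^+$ ends at the value 1. So the line contributes at least $m_1^2[m^+(y)-m^-(y)]$ to $d\Phi/dK$. Letting the box grow, we find

$$\int m_1^2\,\Delta(z,\delta)\,dt\le2\delta.$$

The third quantity is $\chi_{11}=\sum_{y_3=0}\langle\sigma_0;\sigma_y\rangle_H$. It is at most $\liminf_{\delta\to0}\Delta(0,\delta)/\delta$, so $\int m_1^2\chi_{11}\,dt\le2$ by Fatou's lemma.

Consequently the function

$$\Omega(t)=\sum_{r\ge1}r^{-1/2}E(r)+m_1^2\chi_{11}+m_1^2\sum_{z,n\ge0}(1+z)^{-2}\,2^{n/2}\,\Delta(z,2^{-n})$$

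is integrable. We call $t$ **regular** if $\Omega(t)\le t^{-3}$. By Markov's inequality, the irregular points of $(0,t)$ have measure at most $Ct^3$. For regular $t$, monotonicity and (7) give

$$E(r)\le Ct^{-3}r^{-1/2},\qquad\chi_{11}\le Ct^{-7},\qquad\Delta(z,\delta)\le Ct^{-7}(1+z)^2\delta^{1/2}\quad(\delta\le1).\tag{16}$$

In the rest of this section, $t$ is small and regular.

**Lemma 7.** For $z\ge1$, $\ \pi(z)-m(z)\le Ct^{-11}z^{-1/6}$.

*Proof.* We may assume that $z$ is large. We use the random-cluster representation [22], in which $m(x)$ and $G(x,y)$ are the probabilities of $x\leftrightarrow g$ and $x\leftrightarrow y$.

Let $I$ be a segment of $\ell=z^{1/6}$ sites starting at $x=ze_3$ in direction $e_1$. In $H_z$, the number of its sites joined to $g$ has mean $\ell m_1$ and variance at most $\ell\chi_{11}$. So the probability that none is joined to $g$ is at most $\chi_{11}/(\ell m_1^2)$. By monotonicity the same bound holds in $H$.

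Couple the configuration in $H$ monotonically with the one in the plus box $x+\Lambda_z$, whose correlation we call $G^+$. Suppose that $x\leftrightarrow g$ holds only in the plus box, and that some $y\in I$ is joined to $g$ in $H$. Then $x\leftrightarrow y$ holds only in the plus box. Thus

$$\pi(z)-m(z)\le\frac{\chi_{11}}{\ell m_1^2}+\sum_{y\in I}[G^+(x,y)-G_H(x,y)].$$

The ratio $G_H(x,\cdot)/G^+(x,\cdot)$ equals 1 at $x$. By (3) and $G^+\ge m_b^2$, it changes by at most $E(z/2)/m_b^4$ along each bond of $I$. The sum is therefore at most $\ell^2E(z/2)/m_b^4$. Now use (7) and (16). ∎

The next lemma carries information from the interior of the crystal to its surface.

**Lemma 8.** Let $D=\{x_3\ge f(|x_\parallel|)\}$, where $f$ is monotone, may take the value $-\infty$, and vanishes on $[0,2M^2]$. Let $1/M\le\epsilon\le1$. Suppose that $m(M)$ and $m_D(a)$ are at least $\pi(M)-\epsilon$ for all $a$ with $a_3=M$ and $|a_\parallel|\le M^2$. Then

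$$|m_D(x)-m(x_3)|\le Ct^{-7}(1+x_3)^2\epsilon^{1/3}\qquad\text{for }|x_\parallel|\le M^2/2,\quad0\le x_3<M.\tag{17}$$

*Proof.* Consider the slab $\Sigma=\{|x_\parallel|\le M^2,\ 0\le x_3<M\}$, with $N$ sites per layer. Inside the column $|x_\parallel|\le2M^2$, the states in $D$ and in $H$ are both stochastically dominated by the state with plus spins outside that column. In the latter state, the magnetization on the top boundary of $\Sigma$ is at most $\pi(M)$.

We can therefore couple the states in $D$ and $H$ so that each spin on that top boundary differs with probability at most $\epsilon$. The side boundaries contain at most $CN/M$ spins. So at most $CN\epsilon$ boundary spins differ on average.

Changing one boundary spin changes the conditional probabilities in $\Sigma$ by a factor at most $e^{4K}$. By joint convexity, the relative entropy on $\Sigma$ of the state in $D$ with respect to the state in $H$ is at most $CN\epsilon$.

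Let $X$ be the total spin in layer $z$ of $\Sigma$. The entropy inequality reads

$$\pm\delta\langle X\rangle_D\le\log\langle e^{\pm\delta X}\rangle_H+CN\epsilon.$$

By convexity and monotonicity in the field, the logarithm is at most $\pm\delta Nm^\pm(z)$. Hence

$$|\langle X\rangle_D/N-m(z)|\le\Delta(z,\delta)+C\epsilon/\delta.$$

With $\delta=\epsilon^{2/3}$ and (16), this is (17) on average over the layer.

Since $f$ is monotone, $m_D(x)-m(x_3)$ has a constant sign. By reflections, its modulus is nondecreasing in $|x_1|$ and $|x_2|$. For $|x_\parallel|\le M^2/2$, the modulus is thus at most a constant times its layer average. ∎

**Proposition 9.** Let $0<\zeta_0\le10^{-3}$, $M_0=\lceil t^{-360}\rceil$, $L=2M_0^2$ and $j=\lceil L^{\zeta_0}\rceil$. If

$$\{x_3\ge|x_\parallel|^{\zeta_0}\}\subset D\subset\{x_3\ge-|x_\parallel|^{\zeta_0}\},$$

then, for $|a|\le1/(2t)$,

$$m(a_3-j)-t^4\le m_D(a)\le m(a_3+j)+t^4.\tag{18}$$

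*Proof.* Put

$$M_{n+1}=M_n^{50},\qquad j_n=\lceil(2M_n^2)^{\zeta_0}\rceil,\qquad\epsilon_n=t^{-12}M_n^{-1/6}.$$

For $\epsilon=\epsilon_0$ and $x_3\le1/t$, the right side of (17) is at most $Ct^7\le t^4$.

For the upper bound, note that $D+je_3\subset H\cup\{|x_\parallel|>L\}$. By Lemma 7, this larger set satisfies the hypothesis of Lemma 8 with $M_0$ and $\epsilon_0$.

For the lower bound, fix $N$ and define the staircases

$$V_n=H_{j_N}\cup\bigcup_{n\le i<N}\{|x_\parallel|\le2M_i^2,\ x_3\ge j_i\}.$$

We claim that $V_n-j_ne_3$ satisfies (17) with $M_n$ and $\epsilon_n$. This is trivial for $n=N$, and we use downward induction.

Take $a$ with $a_3=M_n+j_n$ and $|a_\parallel|\le M_n^2$. Its height above the floor of $V_{n+1}$ is $z=a_3-j_{n+1}\in[M_n/2,M_n]$. The induction hypothesis and Lemma 7 give

$$m_{V_n}(a)\ge m_{V_{n+1}}(a)\ge m(z)-Ct^{-11}M_n^{-7/9}\ge\pi(M_n)-Ct^{-11}M_n^{-1/6}.$$

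For small $t$ this is at least $\pi(M_n)-\epsilon_n$. Lemma 8 then proves the claim for $n$.

In any fixed box, $V_0\subset D$ once $N$ is large. A plus boundary on that box only increases the magnetization. The lower bound for $V_0$ therefore holds for $D$ in every finite box, and hence in the limit. ∎

## 5. Rough surface with random heights and couplings

Fix $\kappa=a_0/1000$ and $\zeta_0=\kappa/3000$, with $a_0\le1/2$ from (7). Let $D^\pm(R)$ coincide with $H$ for $|x_\parallel|\le R$, and with $\{x_3\ge\mp|x_\parallel|^{\zeta_0}\}$ for $|x_\parallel|>R$.

**Theorem.** There are constants $c,C,R_0,t_0>0$ with the following property. Let $R\ge R_0$ and let $t\le t_0$ be regular. For all couplings $J$ between those of $D^-(R)$ and $D^+(R)$,

$$\left|\frac{m_J(0)}{m_1}-1\right|\le C\,(R^{-c}+t^{c}).\tag{19}$$

*Proof.* By monotonicity it suffices to treat $D=D^\pm(R)$. Let $D_n$ coincide with $D$ for $|x_\parallel|\le2^n$ and with $H$ elsewhere. Then $D_n=H$ when $2^n\le R$. Let $N$ be the first integer with $2^N\ge L$, where $L$ is as in Proposition 9.

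Put $k_n=2^{n\kappa}$ and $j_n=\lceil2^{(n+1)\zeta_0}\rceil$. By (7), $k_N\le Ct^{-0.72a_0}\le1/m_b$. Also $j_n\le k_n^{1/500}$ for large $n$.

The sets $D_n$ and $D_{n+1}$ are nested and lie between $H_{j_n}$ and $H_{-j_n}$. Proposition 6 with $\epsilon=0$ therefore gives

$$|m_{D_{n+1}}(0)-m_{D_n}(0)|\le C\,2^{-n\kappa/1000}\,m_1\qquad(\lfloor\log_2R\rfloor\le n<N).$$

These terms add up to at most $CR^{-c}m_1$.

The sets $D_N$ and $D$ are also nested, and both satisfy (18). Proposition 6 with $k_N$, $j_N$ and $\epsilon=t^4$ gives

$$|m_D(0)-m_{D_N}(0)|\le C\,2^{-N\kappa/1000}\,m_1+Ck_N^2t^4.$$

By (7), this is at most $Ct^cm_1$. ∎

Call the couplings $(A,\zeta)$-rough, with $A\ge1$, if they lie between those of the two sets

$$\{x_3\ge A(1+|x_\parallel|)^\zeta\}\quad\text{and}\quad\{x_3\ge-A(1+|x_\parallel|)^\zeta\}.$$

Within the layer between these two surfaces, the couplings are arbitrary in $[0,1]$.

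**Corollary.** Let $J$ be $(A,\zeta)$-rough with $0\le\zeta<\zeta_0$. Let $x$ be joined to the smaller set by a path of nonzero bonds. Then (1) holds for all small $t$, with $C$ depending on $J$ and $x$. In particular, $\log m_J(x;t)/\log t$ and $\log m_1(t)/\log t$ have the same upper and lower limits as $t\to0$. If $m_1$ is bounded above and below by multiples of $t^{\beta_1}$, then so is $m_J(x)$.

*Proof.* Choose $R$ so large that $A(1+r)^\zeta\le r^{\zeta_0}$ for $r\ge R$, and that the right side of (19) is below $1/2$ for small $t$. Put $j=\lceil R^{\zeta_0}\rceil$. Then $J$ lies between $D^-(R)+je_3$ and $D^+(R)-je_3$. For regular $t$, it follows that

$$\tfrac12\,G_J(x,je_3)\,m_1\le m_J(x)\le\frac{3m_1}{2\,G_{D^+(R)}(0,x+je_3)}.\tag{20}$$

Both correlations are bounded below, uniformly in $t$, by products of factors $\tanh(K_cJ_e)$ along paths.

For small $t$, each of the intervals $[t-t^2,t]$ and $[t,t+t^2]$ contains a regular point. Monotonicity in $t$ gives (1). ∎

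*Random heights.* Let $D=\{x_3\ge h(x_\parallel)\}$, with random integer heights and $h(0)=0$. Suppose that, for some $0\le\zeta'<\zeta_0$, every moment of $|h(y)|/(1+|y|)^{\zeta'}$ is bounded uniformly in $y$. Gaussian heights with logarithmic variance, rounded to integers, are an example. So are independent, identically distributed heights with all moments finite.

For $\zeta'<\zeta<\zeta_0$, a sum over $y$ shows that $\sup_y|h(y)|/(1+|y|)^\zeta$ has all moments finite. Hence (1) holds almost surely at every site of the crystal. By (6), the upper constant in (20) at $x=0$ is at most $Cj^2$, which is polynomial in $A$. So (1) also holds for the magnetization at the origin averaged over the heights.

*Random couplings.* The magnetization is an increasing concave function of each $\tanh(KJ_e)$, and hence is concave in each $J_e$. This observation goes back to [23]. Let the couplings in the rough layer be independent and nonnegative, with means at most 1; individual values may exceed 1. Jensen's inequality gives the upper bound in (1) for the averaged magnetization. The lower bound follows from (20) whenever $x$ is attached to the crystal with positive probability.

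This covers the couplings $20/11$ and $2/11$ simulated in [1]. The strong value exceeds the special ratio $r_c\approx1.50$, and so lies outside the condition of [3]. The step simulated in [1] is a case with $\zeta=0$.

## 6. Summary

We have proved that the ordinary exponent $\beta_1$ of the three-dimensional Ising model is unchanged by unbounded surface roughness, provided that the height grows at most like a small power of the lateral distance. The local magnetization is comparable to that of the perfect surface at all temperatures near $T_c$, apart from a set of vanishing density. Roughness that begins at distance $R$ changes the ratio of the two by $O(R^{-c})$ in the limit. This extends the robustness observed in [1], and explained in [3] for bounded heights, to logarithmically rough and weakly self-affine surfaces.

Two limitations should be noted. First, the argument compares exponents; it proves neither that $\beta_1$ exists nor what its value is. Second, our $\zeta_0$ is extremely small, and we have not tried to optimize it. Wedges, which have $\zeta=1$, are expected to change the exponent [24]. The range $\zeta_0\le\zeta<1$, including the large roughness exponents discussed in [5], remains open.

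## References

1. Pleimling, M., Selke, W.: Eur. Phys. J. B **1**, 385 (1998); cond-mat/9710097
2. Hasenbusch, M.: Phys. Rev. B **83**, 134425 (2011)
3. Diehl, H.W.: Eur. Phys. J. B **1**, 401 (1998); cond-mat/9801254
4. Diehl, H.W., Nüsser, A.: Z. Physik B **79**, 69 (1990)
5. Hanke, A., Kardar, M.: Phys. Rev. Lett. **86**, 4596 (2001)
6. Ge, H., Li, X., Mei, W., Xia, A.: arXiv:2612.03704 (2026)
7. Ginibre, J.: Commun. Math. Phys. **16**, 310 (1970)
8. Lebowitz, J.L.: J. Stat. Phys. **16**, 463 (1977)
9. Messager, A., Miracle-Solé, S.: J. Stat. Phys. **17**, 245 (1977); Hegerfeldt, G.C.: Commun. Math. Phys. **57**, 259 (1977)
10. Fröhlich, J., Simon, B., Spencer, T.: Commun. Math. Phys. **50**, 79 (1976); for the equality of the periodic and plus pair correlations, Bodineau, T.: Probab. Theory Relat. Fields **135**, 153 (2006)
11. Duminil-Copin, H., Tassion, V.: Commun. Math. Phys. **343**, 725 (2016)
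12. Aizenman, M., Barsky, D.J., Fernández, R.: J. Stat. Phys. **47**, 343 (1987)
13. Pei, Y.R.: arXiv:2612.12311 (2026)
14. Li, X., Mei, W., Xia, A.: arXiv:2612.27027 (2026)
15. Fröhlich, J., Pfister, C.-E.: Commun. Math. Phys. **112**, 51 (1987)
16. Lebowitz, J.L., Pfister, C.-E.: Phys. Rev. Lett. **46**, 1031 (1981)
17. Aizenman, M.: Commun. Math. Phys. **86**, 1 (1982); Aizenman, M., Duminil-Copin, H., Sidoravicius, V.: Commun. Math. Phys. **334**, 719 (2015)
18. Aizenman, M., Duminil-Copin, H.: Ann. Math. **194**, 163 (2021)
19. Feng, Y.: arXiv:2612.24674 (2026)
20. Duminil-Copin, H., Panis, R.: arXiv:2404.05700 (2024)
21. Simon, B.: Commun. Math. Phys. **77**, 111 (1980); Lieb, E.H.: Commun. Math. Phys. **77**, 127 (1980)
22. Grimmett, G.: The Random-Cluster Model. Berlin: Springer 2006
23. Falk, H., Gehring, G.A.: J. Phys. C **8**, L298 (1975)
24. Cardy, J.L.: J. Phys. A **16**, 3617 (1983)
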